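\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\EE{{\mathbb E}}
\def\FF{{\mathbb F}}
\def\R{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cR{{\mathcal R}}
\def\del{\delta}
\def\eps{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}

\title{Singular limits for the nonlinear two-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that solutions of the nonlinear two-phase Stefan problem depend continuously, in maximal regularity norms, on the coefficients $\sigma\ge0$ of surface tension and $\del\ge0$ of kinetic undercooling. The result covers all five singular limits and closed interfaces of arbitrary shape. It holds on the whole interval on which the limit solution is regular and stable, and the conditions on the data are necessary and sufficient. The proof uses a sharp parameter-dependent trace theorem, which also corrects a uniform linear estimate of Pr\"uss, Saal and Simonett.
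\end{abstract}

\maketitle

\section{Introduction}

We study the two-phase Stefan problem
\begin{equation}\label{S}
\left\{\begin{aligned}
\partial_tu-c\Delta u&=0&&\text{in }\Omega\setminus\Gamma(t),\\
u^\pm&=\sigma H-\del V&&\text{on }\Gamma(t),\\
V+\jump{c\partial_\nu u}&=0&&\text{on }\Gamma(t),
\end{aligned}\right.
\end{equation}
with the homogeneous Neumann condition on $\partial\Omega$. Here $\Omega\subset\R^{n+1}$ is a bounded smooth domain, and the closed hypersurface $\Gamma(t)\subset\Omega$ separates the phases $\Omega_\pm(t)$, in which $c=c_\pm>0$. The unit normal $\nu$ points into $\Omega_+(t)$, $V$ is the normal velocity, $H=-\operatorname{div}_\Gamma\nu$, and $\jump w=w^+-w^-$.

The parameter $\mu=(\del,\sigma)\in[0,R]^2$ tends to a limit $\mu_0$. Pr\"uss, Saal and Simonett \cite{PSS} distinguish five singular limits, where $\del,\sigma,\del_0,\sigma_0>0$:
\begin{gather*}
(1)\ (\del,\sigma)\to(0,0),\qquad(2)\ (\del,\sigma)\to(\del_0,0),\qquad(3)\ (\del,\sigma)\to(0,\sigma_0),\\
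(4)\ (\del,0)\to(0,0),\qquad(5)\ (0,\sigma)\to(0,0).
\end{gather*}
They treat the linear model problem
\begin{equation}\label{M}
\left\{\begin{aligned}
(\partial_t-c\Delta)v&=f&&\text{in }J\times\dot\R^{n+1},\\
\gamma v^\pm-\sigma\Delta\rho+\del\rho_t&=g&&\text{on }J\times\R^n,\\
\rho_t+\jump{c\partial_y(v-a\rho_E)}&=h&&\text{on }J\times\R^n,\\
(v,\rho)(0)&=(v_0,\rho_0),
\end{aligned}\right.
\end{equation}
and leave \eqref{S} on general geometries for later work. In \eqref{M}, $J=(0,T)$, $\dot\R^{n+1}=\{(x,y):y\ne0\}$, and $\gamma$ is the trace on the interface. With $A=1-\Delta_x$, the function $\rho_E$ solves the heat equation with boundary value $\rho$ and initial value $e^{-|y|A^{1/2}}\rho_0$. The numbers $a_\pm$ depend continuously on $\mu$, and $a_\pm(0,0)>0$.

We write $B^r=B^r_{pp}$, with norm $|\cdot|_r$. In the bulk we use $\FF^1=L_p(J;L_p)$ and
\[
\EE^1=\{v\in W^1_p(J;L_p)\cap L_p(J;W^2_p):\jump v=0\},
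\]
where derivatives are taken in each phase. On the interface we use
\[
\FF^2=W^{1-1/2p}_p(J;L_p)\cap L_p(J;B^{2-1/p}),\quad
\FF^3=W^{1/2-1/2p}_p(J;L_p)\cap L_p(J;B^{1-1/p}).
\]
Put $\FF=\FF^1\times\FF^2\times\FF^3$. The solution spaces $\EE^2(\mu)$ and $\EE(\mu)=\EE^1\times\EE^2(\mu)$ of \cite{PSS} are given by the norms
\[
\|\rho\|_\mu=\|\rho\|_{\FF^2}+\|\rho_t\|_{\FF^3}+\sigma\|\nabla^2\rho\|_{\FF^2}+\del\|\rho_t\|_{\FF^2},\qquad
\|(v,\rho)\|_\mu=\|v\|_{\EE^1}+\|\rho\|_\mu .
\]
For the initial values of $\rho$ and $\rho_t$ we introduce spaces $X_\mu$ and $Y_\mu$ by
\begin{align*}
\|\rho_0\|_{X_\mu}&=|\rho_0|_{2-\frac2p}+\del^{\frac1p}|\rho_0|_{2-\frac1p}+\sigma^{1-\frac1p}|\rho_0|_{4-\frac4p}+\sigma^{1-\frac1p}(\del+\sigma)^{\frac1p}|\rho_0|_{4-\frac3p},\\
\|q_0\|_{Y_\mu}&=|q_0|_{1-\frac3p}+\sigma^{1-\frac3p}|q_0|_{2-\frac6p}+\del^{\frac3{2p}}(\del+\sigma)^{1-\frac3{2p}}|q_0|_{2-\frac3p}.
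\end{align*}
Terms with coefficient zero are omitted. Each of these norms has the form $\sum_k\omega_k(\mu)\|x\|_k$. For $\mu_j\to\mu_0$ we write $x_j\Rightarrow x$ if
\begin{equation}\label{dist}
\operatorname{dist}(x_j,x):=\sum\nolimits_k\|\omega_k(\mu_j)x_j-\omega_k(\mu_0)x\|_k\to0 .
\end{equation}
This implies convergence in the norm belonging to $\mu_0$. Our first result is the sharp form of the linear theory.

\begin{theorem}\label{T1}
Let $3<p<\infty$, $(f,g,h)\in\FF$ and $v_0,\rho_0\in B^{2-2/p}$. Put
\[
q_0=h(0)-\jump{c\partial_y(v_0-ae^{-|y|A^{1/2}}\rho_0)}.
\]
\textup{(a)} Problem \eqref{M} has a solution $z=(v,\rho)\in\EE(\mu)$ if and only if $\rho_0\in X_\mu$, $q_0\in Y_\mu$ and $\gamma v_0^\pm-\sigma\Delta\rho_0+\del q_0=g(0)$. The solution is unique, and
\[
\|z\|_\mu\approx\|(f,g,h)\|_\FF+|v_0|_{2-2/p}+\|\rho_0\|_{X_\mu}+\|q_0\|_{Y_\mu}
\]
with both constants independent of $\mu\in[0,R]^2$.

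\noindent\textup{(b)} Let $\mu_j\to\mu_0$. The solutions satisfy $z_j\Rightarrow z$ if and only if $(f_j,g_j,h_j,v_{0,j})$ converges to $(f,g,h,v_0)$ and $(\rho_{0,j},q_{0,j})\Rightarrow(\rho_0,q_0)$.
\end{theorem}

For \eqref{S} we assume $n+3<p<\infty$ and use a Hanzawa transform in a moving frame. Let $\Sigma\subset\Omega$ be a smooth closed hypersurface with collar coordinates $(x,y)\in\Sigma\times(-1,1)$, where $y>0$ on the plus side. Let $\Phi(t,\cdot)$ be a smooth family of diffeomorphisms of $\overline\Omega$, equal to the identity near $\partial\Omega$. We write
\[
\Gamma(t)=\Phi(t,\{y=\rho(t,x)\}).
\]
Every $C^1$ family of closed hypersurfaces on a compact time interval has this form, with $\rho$ uniformly small. Fix $\eps_0>0$ and $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ near $0$. With $A=1-\Delta_\Sigma$, set
\[
E\rho=\chi(y)e^{-\eps_0|y|A^{1/2}}\rho,\qquad\Psi=\Phi(t,x,y+E\rho),\qquad v=u\circ\Psi .
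\]
We call $z=(v,\rho)$ \emph{admissible} if $\inf(1+\partial_yE\rho)>0$. This holds if $\|\rho\|_\infty\|\chi'\|_\infty<1$ and $\eps_0$ is small. Solutions are always understood to be admissible, and the Neumann condition is included in $\EE^1$.

Let $Z_1,\dots,Z_m$ be smooth vector fields spanning the tangent spaces of $\Sigma$. Extend them to the collar independently of $y$, and cut them off in $y$ outside $\operatorname{supp}\chi$. The space $\EE^+(\mu)$ is defined by
\[
\|z\|^+_\mu=\|z\|_\mu+\sum\nolimits_i\|Z_iz\|_{(0,\sigma)} .
\]
The spaces $\FF^+$, $X^+_\mu$, $Y^+_\mu$ consist of the $w$ for which $w$ and all $Z_iw$ lie in $\FF$, $X_\mu$, $Y_\mu$. Admissible data $(v_0,\rho_0)$ satisfying the Neumann condition are called \emph{$\mu$-regular} if, with $V_0=-\jump{c\partial_\nu u_0}$,
\[
v_0,Z_iv_0\in B^{2-2/p}(\Omega\setminus\Sigma),\quad\rho_0\in X_\mu^+,\quad V_0\in Y^+_\mu,\quad\gamma v_0^\pm=\sigma H(\rho_0)-\del V_0 .
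\]
For the classical problem $\mu=0$ we need the stability condition
\begin{equation}\label{sign}
c_+\partial_\nu u^++c_-\partial_\nu u^->0\quad\text{on }\Gamma(t).
\end{equation}

\begin{theorem}\label{T2}
Let the data be $\mu$-regular. If $\mu=0$, assume \eqref{sign} at $t=0$. Then for some $T>0$ problem \eqref{S} has a unique solution in $\EE^+(\mu)$.
\end{theorem}

The main result is the following.

\begin{theorem}\label{T3}
Let $z_*\in\EE^+(\mu_0)$ solve \eqref{S} on $[0,T]$, with initial data $(v_0,\rho_0)$. If $\mu_0=0$, assume \eqref{sign} on $[0,T]$. Let $\mu_j\to\mu_0$ and let $(v_{0,j},\rho_{0,j})$ be $\mu_j$-regular. The following are equivalent.
\begin{itemize}
\item[(i)] $v_{0,j}\to v_0$ and $Z_iv_{0,j}\to Z_iv_0$ in $B^{2-2/p}$, and $(\rho_{0,j},V_{0,j})\Rightarrow(\rho_0,V_0)$ in $X^+_\mu\times Y^+_\mu$.
\item[(ii)] For large $j$ the solution $z_j\in\EE^+(\mu_j)$ exists on all of $[0,T]$, and $z_j\Rightarrow z_*$ in $\EE^+(\mu)$.
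\end{itemize}
Data satisfying \textup{(i)} exist for every sequence $\mu_j\to\mu_0$. If \textup{(i)} holds and $z_*\in\EE^+(1,1)$, then for large $j$
\begin{multline}\label{rate}
\|z_j-z_*\|_{(0,\sigma_j)}\le C\big(|\mu_j-\mu_0|+|v_{0,j}-v_0|_{2-2/p}\\
+\|\rho_{0,j}-\rho_0\|_{X_{\mu_j}}+\|V_{0,j}-V_0\|_{Y_{\mu_j}}\big).
\end{multline}
\end{theorem}

When surface tension dominates, the additional tangential derivative is not needed.

\begin{theorem}\label{T4}
Fix $K>0$ and restrict all parameters to $\del^2\le K\sigma$. Then Theorems \ref{T2} and \ref{T3} hold with $\EE,X,Y$ in place of $\EE^+,X^+,Y^+$, and with no condition on $Z_iv_0$. The conditions and norms involving $Y_\mu$ then refer to the initial value $q_0$ of $\rho_t$ determined by $V_0$.
\end{theorem}

\begin{remark}\label{rem}
(a) Theorem \ref{T1} corrects \cite[Theorems 1.1 and 1.2]{PSS}, in the arXiv version. There the additional norms of the data are
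\[
(\del+\sigma)|\rho_0|_{4-3/p}+\sigma|h(0)-\jump{c\partial_yv_0}|_{2-6/p},
\]
and these do not suffice. Take $\del=0$, $\sigma=\xi^{-2+1/p}$, $f=h=v_0=0$ and
\[
\rho_0=\xi^{-2+2/p-\eps}\varphi(x)\cos(\xi x_1),\qquad g=-\sigma e^{-tA}\Delta\rho_0,
\]
where $0\ne\hat\varphi\in C_c^\infty$ and $0<\eps<(p-1)/p^2$. As $\xi\to\infty$, the norms $\|g\|_{\FF^2}$, $|\rho_0|_{2-2/p}$ and $\sigma|\rho_0|_{4-3/p}$ are $O(\xi^{-\eps})$. However,
\[
\sigma^{1-1/p}|\rho_0|_{4-4/p}\approx\xi^{(p-1)/p^2-\eps}\to\infty.
\]
Hence $\|z\|_\mu\to\infty$. Since $\sigma\Delta\rho=\gamma v-g$, also $\|z\|_{(0,0)}\to\infty$. The gap lies in the parameter-independent extension of \cite[Lemma 3.2]{PSS}. The theory for zero time traces is not affected, and we use it below.

(b) Some additional regularity is unavoidable if $\sigma=0<\del$. A solution of \eqref{S} in $\EE(\mu)$ has both $V_0=-\gamma v_0/\del$ and $q_0$ in $B^{2-3/p}$. For a planar graph, $q_0=V_0(1+\rho_0'^2)^{1/2}$. Thus $\rho_0$ is locally in $B^{3-3/p}$ wherever $V_0\rho_0'\ne0$, which is more than $\rho_0\in X_\mu=B^{2-1/p}$. We do not determine the least additional regularity, nor whether the restriction $\del^2\le K\sigma$ is optimal.

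(c) Condition \eqref{sign} is weaker than the usual condition $\partial_\nu u^\pm>0$, and allows one phase to be supercooled or superheated. For $\del=0$ the boundary symbol of \eqref{M} is
\[
\lambda+\sum\nolimits_\pm(c_\pm\lambda+c_\pm^2|\xi|^2)^{1/2}(a_\pm+\sigma|\xi|^2).
\]
If $\bar a=c_+a_++c_-a_-<0$, it has a zero $\lambda\ge|\bar a||\xi|/2$ whenever $|\xi|$ is large and $\sigma|\xi|^2$ is small. So no uniform linear estimate holds under the opposite sign. This is the instability of Mullins and Sekerka \cite{MS}.
\end{remark}

Local solvability of the classical two-phase problem is treated in \cite{PSS07,HNS}. For the nonlinear limits, Bazalii and Degtyarev \cite{BD} consider $\del=\sigma\to0$ in spaces of smooth functions. Tao \cite{Tao} treats local classical solutions for fixed $\sigma>0$, for $\del=\sigma\to0$, and for $\del=0$, $\sigma\to0$. Had\v zi\'c and Shkoller \cite{HS} prove limit (5) for the one-phase problem, locally in time. They use $H^4$ data with two compatibility conditions, and obtain convergence in a norm weaker than their energy. All these limits lie in the range of Theorem \ref{T4}. A one-dimensional limit of type (4) is studied in \cite{BS}. We know of no earlier treatment of (2), (4) or the unrestricted limit (1) for the nonlinear two-phase problem in several dimensions.

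The new difficulty in these cases is that the Gibbs--Thomson law becomes a Hamilton--Jacobi equation for $\rho$. Its linearization contains a drift $\del b\cdot\nabla$ which is not a perturbation of \eqref{M}. Lemma \ref{drift} deals with this term. The subtraction of a multiple of the extension of $\rho$ is taken from \cite{PSS07,PSS}. Obtaining convergence in the top norm from the differentiated equation is an idea of Kato \cite{Ka}. Trace spaces for fixed parameters can be found in \cite{EPS,MV}.

\section{Maximal regularity}

Put $s=2-1/p$. We work on intervals $(0,t)$ with $t\le T$. The norms of $\EE^1,\FF^2,\FF^3$ are the intrinsic ones plus the norm of the initial value in $B^{2-2/p},B^{2-3/p},B^{1-3/p}$. With this convention the usual trace, embedding and interpolation inequalities have constants independent of $t$. To see this, subtract a semigroup extension of the initial value, extend by zero to the left, and reflect to the right. A left subscript $0$ indicates zero time traces. Constants never depend on $\mu$ or $t$ unless we say so.

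For $p>n+3$ the spaces $\FF^2$ and $\FF^3$ embed into H\"older spaces. They are stable under smooth composition, with Moser's estimate, and they satisfy
\begin{equation}\label{prod}
\|uw\|\le C(\|u\|_\infty\|w\|+\|w\|_\infty\|u\|).
\end{equation}
The mixed derivative theorem gives
\begin{equation}\label{mixed}
\|u\|_{\FF^2}\le C\big(\|u\|_{L_p(B^s)}+\|u_t\|_{L_p(B^{s-2})}+|u(0)|_{2-3/p}\big).
\end{equation}
For these facts, and for the $L_p$-theory of parabolic boundary and transmission problems, see \cite{PS}. By interpolation,
\begin{equation}\label{Y}
\|q\|_{Y_\mu}\le C\big(|q|_{1-3/p}+(\del+\sigma)|q|_{2-3/p}\big).
\end{equation}

We often use the following consequence of the triangle inequality. Call $\zeta$ \emph{regular} if its norm for $\mu=(1,1)$ is finite. If $x_j\Rightarrow x$ and $\zeta$ is regular, then $\|x_j-\zeta\|_{\mu_j}\to\|x-\zeta\|_{\mu_0}$. Conversely, $x_j\Rightarrow x$ if for each $\eps>0$ there is a regular $\zeta$ with
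\begin{equation}\label{crit}
\|x-\zeta\|_{\mu_0}+\limsup\|x_j-\zeta\|_{\mu_j}\le\eps .
\end{equation}

\subsection{The model problem}
We use \cite[Theorem 2.1]{PSS}: \emph{if $p>3$, $v_0=\rho_0=0$ and $(f,g,h)\in{}_0\FF$, then \eqref{M} has a unique solution in ${}_0\EE(\mu)$, and $\|z\|_\mu\le C\|(f,g,h)\|_\FF$ uniformly in $\mu\in[0,R]^2$ and $t\le T$.}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) A solution has $\rho_t(0)=q_0$. So necessity and the lower bound for $\|z\|_\mu$ follow from Lemma \ref{trace} in the Appendix and $\|\rho_E\|_{\EE^1}\le C\|\rho\|_{\FF^2}$.

Conversely, extend $(\rho_0,q_0)$ to $\rho_1$ by Lemma \ref{trace}, and extend $v_0$ to $v_1\in\EE^1$. By the compatibility condition, $z-(v_1,\rho_1)$ has to solve \eqref{M} with zero initial values and data in ${}_0\FF$. These data are bounded by the right-hand side in (a), so the quoted theorem applies. The resulting upper bound is also uniform in $t\le T$.

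(b) Regular elements $\zeta$ are dense in $\EE(\mu_0)$. The data produced by $\zeta$ depend continuously on $\mu$. Apply (a) to $z_j-\zeta$ and $z-\zeta$, and use \eqref{crit}.
\end{proof}

\subsection{The model problem with drift}
From now on $p>n+3$. Let $a>0$ be a constant and $D=\partial_t+b\cdot\nabla$, where
\begin{equation}\label{b}
\|b\|_{\FF^3}+\|\nabla b\|_{\FF^3}+\del\|b\|_{\FF^2}\le M .
\end{equation}
Constants may depend on $a$ and $M$. Let $\Pi_l$, $l\ge0$, be the Littlewood--Paley blocks in $x$. We need the commutator estimate \cite[Lemma 2.100]{BCD}
\begin{equation}\label{comm}
\big\|\big(2^{ls}\|[\Pi_l,b\cdot\nabla]\eta\|_p\big)_l\big\|_{\ell_p}\le C\big(\|\nabla b\|_\infty|\eta|_s+\|\nabla\eta\|_\infty|b|_s\big).
\end{equation}
We also need the inequality $-\int|u|^{p-2}u\,\Delta u\ge c_04^l\|u\|_p^p$ for $u=\Pi_l\eta$, $l\ge1$, from \cite[Appendix]{Da}. Put
\[
N(w,\eta)=\|(w,\eta)\|_{(0,\sigma)}+\del^{1/p}\|\eta\|_{L_\infty(B^s)} .
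\]

\begin{lemma}\label{drift}
Let $(w,\eta)\in\EE(0,\sigma)$, and suppose that
\[
f=(\partial_t-c\Delta)w,\quad g=\gamma w+(a-\sigma\Delta+\del D)\eta,\quad h=D\eta+\jump{c\partial_yw}
\]
satisfy $(f,g,h)\in\FF$. Let $I_0=|w(0)|_{2-2/p}+\|\eta(0)\|_{X_\mu}+\|D\eta(0)\|_{Y_\mu}$. Then
\[
N(w,\eta)\le C\big(\|(f,g,h)\|_\FF+I_0+\|b\cdot\nabla\eta\|_{\FF^3}+\del\|\eta\|_{\FF^2}+\sigma\|\nabla\eta\|_{\FF^2}+\|\nabla\eta\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Denote the bracket by $Q$, and put $D_0=a-\sigma\Delta+\del\partial_t$. The operators $D_0^{-1}$, $\sigma\nabla^2D_0^{-1}$ and $\del\partial_tD_0^{-1}$ are uniformly bounded on $L_p(\R^{1+n})$, by the Marcinkiewicz multiplier theorem. They are causal and commute with translations. Hence they are uniformly bounded on ${}_0\FF^2$ and ${}_0\FF^3$.

(i) \emph{The temperature and $\eta_t$.} Let $k=b\cdot\nabla\eta$ and $\eta_1=-te^{-tA}k(0)$. By \eqref{b},
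\[
\|\eta_1\|_{(0,0)}+\sigma\|(\nabla^2\eta_1,\partial_t\eta_1)\|_{\FF^2}\le C\big(|k(0)|_{1-3/p}+\sigma|k(0)|_{2-3/p}\big)\le CI_0 .
\]
Since $k+\partial_t\eta_1\in{}_0\FF^3$, we may define $\eta_2=-\del D_0^{-1}(k+\partial_t\eta_1)$, and $\|\partial_t\eta_2\|_{\FF^3}\le CQ$. The function $\bar\eta=\eta-\eta_1-\eta_2$ satisfies $\bar\eta(0)=\eta(0)$, $\bar\eta_t(0)=D\eta(0)$, and
\[
\gamma w+D_0\bar\eta=g-(a-\sigma\Delta)\eta_1,\qquad
\bar\eta_t+\jump{c\partial_yw}=h-k-\partial_t\eta_1-\partial_t\eta_2 .
\]
The drift has disappeared from the first equation. Subtracting an extension of the two initial values and inverting $D_0$ shows that $\bar\eta\in\EE^2(\mu)$. So $(w+a\bar\eta_E,\bar\eta)$ solves \eqref{M} with $a_\pm=a$, and Theorem \ref{T1} gives
\begin{equation}\label{step1}
\|w\|_{\EE^1}+\|\bar\eta\|_\mu+\|\eta_t\|_{\FF^3}\le CQ .
\end{equation}

(ii) \emph{Spatial regularity.} Let $\theta=g-\gamma w$, $u_l=\Pi_l\eta$ and $\alpha_l=1+\sigma4^l$. Apply $\Pi_l$ to $(a-\sigma\Delta+\del D)\eta=\theta$ and test with $|u_l|^{p-2}u_l$. This gives
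\begin{equation}\label{energy}
\del\tfrac{d}{dt}\|u_l\|_p^p+c_1\alpha_l\|u_l\|_p^p\le C\|u_l\|_p^{p-1}\big(\|\Pi_l\theta\|_p+\del\|[\Pi_l,b\cdot\nabla]\eta\|_p+\del\|u_l\|_p\big).
\end{equation}
Multiply by $2^{lsp}\alpha_l^{p-1}$, apply Young's inequality, integrate, and sum over $l$. The initial term satisfies
\[
\del\sum\nolimits_l2^{lsp}\alpha_l^{p-1}\|u_l(0)\|_p^p\le C\|\eta(0)\|_{X_\mu}^p.
\]
With \eqref{comm} and \eqref{step1} we obtain
\[
\del^{1/p}\|\eta\|_{L_\infty(B^s)}+\|\eta\|_{L_p(B^s)}+\sigma\|\eta\|_{L_p(B^{s+2})}\le CQ .
\]
Together with \eqref{step1} this bounds $\|\eta\|_{(0,0)}$.

(iii) \emph{The term $\sigma\nabla^2\eta$ in $\FF^2$.} If $\del\le\sigma$, then by \eqref{prod}
\[
\sigma\|\nabla^2\eta_2\|_{\FF^2}\le C\del\|k+\partial_t\eta_1\|_{\FF^2}\le CQ,
\]
and $\eta_1$, $\bar\eta$ have already been estimated. If $0<\sigma\le\del$, write
\[
\sigma\eta_t=(\sigma/\del)(\theta-a\eta+\sigma\Delta\eta)-\sigma b\cdot\nabla\eta .
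\]
By (ii), $\sigma\|\eta_t\|_{L_p(B^s)}\le CQ$. Now apply \eqref{mixed} to $\sigma\nabla^2\eta$.
\end{proof}

\begin{lemma}\label{graph}
On $(0,T)$, let $G$ be the space with norm $\|\eta\|_G=\|\eta\|_{(0,\sigma)}+\del\|D\eta\|_{\FF^2}$. Then
\[
\|\eta(0)\|_{X_\mu}+\|D\eta(0)\|_{Y_\mu}\le C\|\eta\|_G,
\]
and $\EE^2(1,1)$ is dense in $G$.
\end{lemma}

\begin{proof}
If $\del\le\sigma$, then $\|\eta\|_\mu\le C\|\eta\|_G$ by \eqref{prod}. Moreover, $\|b\cdot\nabla\eta(0)\|_{Y_\mu}\le C\|\eta(0)\|_{X_\mu}$ by \eqref{Y}. So Lemma \ref{trace} gives the estimate.

If $\sigma\le\del$, then \eqref{Y} and the trace theorems for $\FF^2,\FF^3$ bound $D\eta(0)$. Lemma \ref{trace} bounds $\eta(0)$ in $X_{(0,\sigma)}$. It remains to bound $\del\sum_l2^{lsp}\alpha_l^{p-1}\|u_l(0)\|_p^p$. As in \eqref{energy},
\[
\del\big|\tfrac d{dt}\|u_l\|_p^p\big|\le C\del\|u_l\|_p^{p-1}\big(\|\Pi_lD\eta\|_p+\|[\Pi_l,b\cdot\nabla]\eta\|_p+\|u_l\|_p\big).
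\]
Integrate against a cutoff in time and sum as before.

Density follows by mollification if $\del=0$, and $G=\EE^2(1,1)$ if $\del,\sigma>0$. Let $\sigma=0<\del$. Put $S_m=\sum_{l\le m}\Pi_l$ and $B=b\cdot\nabla$. Then
\[
\Pi_l[S_m,B]=\begin{cases}[\Pi_l,B](1-S_m),&l<m-2,\\-[\Pi_l,B]S_m,&l>m+2,\end{cases}
\qquad[S_m,B]=-\sum_{l>m}[\Pi_l,B].
\]
Using the last identity for $|l-m|\le2$, we see from \eqref{comm} that $[S_m,B]$ is uniformly bounded from $\FF^2$ to $L_p(B^s)$. For a time difference $d_h$, Friedrichs' lemma gives
\[
\|d_h[S_m,B]\eta\|_p\le C\big(\|d_hb\|_p\|\nabla\eta\|_\infty+\|\nabla b\|_\infty\|d_h\eta\|_p\big).
\]
So the commutators are uniformly bounded on $\FF^2$. They tend to zero on test functions, hence strongly. Therefore $S_m\eta\to\eta$ in $G$. Finally $S_m\eta\in\EE^2(1,1)$, because $\partial_tS_m\eta=DS_m\eta-BS_m\eta\in\FF^2$.
\end{proof}

\subsection{Variable coefficients}
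Problem \eqref{S} reads $P_\mu(z)=0$, where the components of $P_\mu$ are
\[
P_1=(\partial_tu-c\Delta u)\circ\Psi,\quad P_2=\gamma v-\sigma H(\rho)+\del V(\rho),\quad P_3=V(\rho)+\jump{c\partial_\nu u}\circ\Psi .
\]
From now on $k$ stands for any smooth tensor-valued function of $(t,x,\rho,\nabla\rho)$. Let $\mathsf g^{ij}$ and $\mathsf h^{ij}$ be the inverses of the metrics induced by $\Psi$ in the bulk and on $\Sigma$. Put
\[
\cA=\partial_t-c\,\mathsf g^{ij}\partial_i\partial_j,\quad
\mathsf a=\frac{\partial_yv}{1+\partial_yE\rho},\quad
\mathsf n=(\nabla\Psi)^{-1}\nu,\quad
\beta=\nu\cdot\partial_y\Phi>0 .
\]
In local coordinates the chain rule gives
\begin{gather*}
P_1=\cA v-\mathsf a\,\cA E\rho+\mathsf m\cdot\nabla v,\qquad\partial_\nu u\circ\Psi=\mathsf n\cdot\nabla v,\\
V=\beta\rho_t+k,\qquad H=\beta\mathsf h^{ij}\partial_i\partial_j\rho+k,
\end{gather*}
where $\mathsf m$ is a smooth function of position, time, $E\rho$ and $\nabla E\rho$. The operator $E$ maps $\EE^2(0,0)$ into $\EE^1$. So $P_1$ and $P_3$ are smooth on the admissible part of $\EE(0,0)$.

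In the direction $\dot z=(\dot v,\eta)$, the variation of $\Psi$ is $(E\eta)\partial_y\Phi$. The variation of $\nu$ is $-\beta\nabla_\Gamma\eta+k\eta$, and $\mathsf a=\partial_y\Phi\cdot\nabla u$. Hence the linearizations $V'$ and $L=P_\mu'(z)$ are
\begin{equation}\label{L}
\begin{aligned}
V'\eta&=\beta D\eta+b_0\eta,\qquad D=\partial_t+b\cdot\nabla,\\
L_1\dot z&=\cA\dot v-\mathsf a\,\cA E\eta+l_1\cdot(\nabla\dot v,\nabla E\eta,E\eta),\\
L_2\dot z&=\gamma\dot v+\del V'\eta-\sigma\beta\mathsf h^{ij}\partial_i\partial_j\eta+\sigma l_2\cdot(\nabla\eta,\eta),\\
L_3\dot z&=\beta D\eta+\jump{c\,\mathsf n\cdot(\nabla\dot v-\mathsf a\nabla E\eta)}+b_1\cdot\nabla\eta+l_3\eta .
\end{aligned}
\end{equation}
Here $b$ and $b_0$ have the form $k\rho_t+k$, $l_2$ has the form $k\nabla^2\rho+k$, and $b_1=-\jump c\beta\nabla_\Gamma u$. A bound on $\|z\|_\mu^+$, for uniformly admissible $z$, yields bounds for
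\begin{equation}\label{coef}
\begin{gathered}
l_1\text{ in }L_p,\qquad\beta^{\pm1},\ \mathsf h,\ \del b,\ \del b_0,\ \sigma l_2\text{ in }\FF^2,\\
\mathsf n,\ \gamma\mathsf a,\ b,\ \nabla b,\ b_0,\ \nabla b_0,\ b_1,\ l_2,\ l_3\text{ in }\FF^3 .
\end{gathered}
\end{equation}

Write $N(t)=N(\dot v,\eta)$ on $(0,t)$, and set
\begin{align*}
I&=|\dot v(0)|_{2-2/p}+\|\eta(0)\|_{X_\mu}+\|V'\eta(0)\|_{Y_\mu},\\
\cR(t)&=\|(\dot v,\nabla\dot v,E\eta,\nabla E\eta)\|_\infty+\|(\nabla\eta,\eta_t,\sigma\nabla^2\eta)\|_\infty+\|(\gamma\dot v,\eta)\|_{\FF^3}\\
&\qquad+(\del+\sigma)\|\eta\|_{\FF^2}+\sigma\|\nabla\eta\|_{\FF^2}.
\end{align*}
The remainder $\cR$ satisfies, for every $\eps>0$,
\begin{equation}\label{absorb}
\cR(t)\le\eps N(t)+C_\eps\big(I+\|N\|_{L_p(0,t)}\big).
\end{equation}
Indeed, the $L_p$-norms of $\dot v,\eta,\eta_t$ and the norm $\del\|\eta\|_{L_p(B^s)}$ are bounded by $C\|N\|_{L_p(0,t)}$. By \eqref{mixed} this takes care of $\del\|\eta\|_{\FF^2}$. All other terms follow by interpolation between these norms and $N(t)$.

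\begin{proposition}\label{lin}
Let $z_*\in\EE^+(\mu_0)$ be admissible. If $\mu_0=0$, assume that $\gamma v_*=0$ and that \eqref{sign} holds on $[0,T]$. For each $M$ there are $r,C>0$ with the following property. Let $|\mu-\mu_0|\le r$, $t\le T$, and let $z$ belong to the convex set
\[
U_t=\{z:\ \|z\|_\mu^+\le M,\ \|z-z_*\|_{(0,0)}\le r\ \text{ on }(0,t)\}.
\]
Then every $\dot z\in\EE(0,\sigma)$ with $L\dot z\in\FF$ satisfies
\begin{equation}\label{apriori}
N(t)\le C(\|L\dot z\|_\FF+I).
\end{equation}
The same holds if $L$ and $V'$ are replaced by their means over a segment in $U_t$. For $t=T$ we also have
\begin{equation}\label{converse}
I\le C(\|\dot z\|_{(0,\sigma)}+\|L\dot z\|_\FF).
\end{equation}
\end{proposition}

\begin{proof}
We use only the bounds \eqref{coef} and the uniform closeness of the leading coefficients to those of $z_*$. Both persist under averaging. By \eqref{absorb} and Gronwall's lemma for $N^p$, it suffices to prove
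\begin{equation}\label{goal}
N\le C(\|L\dot z\|_\FF+I+\cR).
\end{equation}

(i) \emph{Coordinates.} Fix $(t_0,x_0)\in[0,T]\times\Sigma$ and a chart. On the two sides of $\Sigma$ make the linear changes of variables given by $\nabla\Psi_*^\pm(t_0,x_0)$, which agree on $y=0$. Then rotate $\nu$ into $e_{n+1}$. Finally make a Galilean change in $x$ which annihilates $b_*(t_0,x_0)$.

These changes preserve $N$, $X_\mu$, $Y_\mu$ and \eqref{coef} up to constants, and they alter $\cA$ only as a change of metric and by first-order terms. At $(t_0,x_0)$ the coefficients of $z_*$ now satisfy
\[
\mathsf g^{ij}=\del^{ij},\quad\mathsf h^{ij}=\del^{ij},\quad\mathsf n=e_{n+1},\quad b=0,\quad\beta=:\beta_* .
\]
We cut off $b$ outside a fixed neighborhood, so that \eqref{b} holds.

If $\mu_0=0$, put $a_\pm=\partial_\nu u_*^\pm(t_0,x_0)$. Since $u_*$ vanishes on the interface, we have $\mathsf a^\pm=\beta_*a_\pm$ and $b_1=0$ at this point. If $\mu_0\ne0$, put $a_\pm=1$. In that case $\del+\sigma$ is bounded below for small $r$. Hence $\|\eta\|_{\FF^2}\le C\cR$, and all terms in \eqref{L} containing $E\eta$ or $b_1$ are $O(\cR)$.

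(ii) \emph{Reduction to Lemma \ref{drift}.} Let $\phi$ be a cutoff supported in a small neighborhood $O$ of $(t_0,x_0)$. Put
\[
a=\frac{c_+a_++c_-a_-}{c_++c_-}>0,\qquad\tilde\eta=\beta_*\phi\eta,
\]
\[
w^\pm=\phi\dot v-a_\pm\beta_*\phi E\eta+(a_\pm-a)e^{-|y|A^{1/2}}\tilde\eta,
\]
with the flat operator $A$ of the new coordinates. Then $\gamma w^\pm=\phi\gamma\dot v-a\tilde\eta$ on both sides. The last term of $w$ does not contribute to $\jump{c\partial_yw}$, because $\sum_\pm c_\pm(a_\pm-a)=0$. Its contribution to $(\partial_t-c\Delta)w$ is
\[
(a_\pm-a)e^{-|y|A^{1/2}}(\tilde\eta_t-c\tilde\eta),
\]
which is $O(\cR)$ in $L_p$. The elliptic equation satisfied by $E\eta$ near $\Sigma$ gives
\[
\|\phi E\eta\|_{\EE^1}\le C\|\phi\eta\|_{\FF^2}+C_\phi(\cR+I).
\]
Here and below $C$ is independent of $O$ and $\phi$.

Let $f,g,h$ be associated with $(w,\tilde\eta)$ as in Lemma \ref{drift}. All commutators with $\phi$, and the terms containing $l_1,l_2,l_3,b_0$, are bounded by $C_\phi\cR$. Up to such terms,
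\[
g=\frac{\beta_*}\beta\phi L_2\dot z+\Big(1-\frac{\beta_*}\beta\Big)\phi\gamma\dot v+\sigma(\mathsf h^{ij}-\del^{ij})\partial_i\partial_j\tilde\eta .
\]
Note that the drift has not been frozen. Likewise, $f-\phi L_1\dot z$ and $h-\phi L_3\dot z$ consist of remainders and of leading terms in $\phi\dot v$, $\phi E\eta$, $\phi\eta$. Each leading term is multiplied by the difference between a coefficient and its frozen value.

For given $\eps>0$, these differences and $b$ are at most $\eps$ in modulus near $O$, provided that $O$ and $r$ are small. Apply \eqref{prod} after cutting off the differences near $O$. With $N_\phi=N(\phi\dot v,\phi\eta)$ we get
\[
\|(f,g,h)\|_\FF+\|b\cdot\nabla\tilde\eta\|_{\FF^3}\le C\eps N_\phi+C_\phi(\|L\dot z\|_\FF+I+\cR).
\]
The initial values of $\beta^{\pm1},b,b_0$ are bounded in $B^{2-3/p}$. This space multiplies each of the three spaces occurring in $Y_\mu$, so $I_0\le C_\phi I$. Lemma \ref{drift} now yields, for small $\eps$,
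\[
N_\phi\le C_\phi(\|L\dot z\|_\FF+I+\cR).
\]

(iii) \emph{Conclusion.} Away from $\Sigma$ the same bound follows from the interior and Neumann estimates for $\cA$, since $E$ is smoothing there. A finite partition of unity gives \eqref{goal}.

Finally, \eqref{L} shows that $\del\|D\eta\|_{\FF^2}\le C(\|\dot z\|_{(0,\sigma)}+\|L\dot z\|_\FF)$. So \eqref{converse} follows from Lemma \ref{graph}, applied in charts.
\end{proof}

\section{Singular limits}

We consider the inhomogeneous problem $P_\mu(z)=F$ with $F=(f,g,h)\in\FF^+$. By \emph{$\mu$-data} we mean $d=(F,v_0,\rho_0,V_0)$, with the regularity required of $\mu$-regular data, such that
\begin{equation}\label{compat}
\gamma v_0^\pm-\sigma H(\rho_0)+\del V_0=g(0),\qquad V_0+\jump{c\partial_\nu u_0}=h(0).
\end{equation}
We write $d_j\Rightarrow d$ if $F_j\to F$ in $\FF^+$ and condition (i) of Theorem \ref{T3} holds.

Applying \eqref{apriori} to the mean of $L$ gives, for $z,\bar z\in U_t$,
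\begin{multline}\label{diff}
\|z-\bar z\|_{(0,\sigma)}\le C\big(\|P_\mu(z)-P_\mu(\bar z)\|_\FF+|v_0-\bar v_0|_{2-2/p}\\
+\|\rho_0-\bar\rho_0\|_{X_\mu}+\|V_0-\bar V_0\|_{Y_\mu}\big).
\end{multline}
This implies the uniqueness assertions. Take one solution as $z_*$ and $M$ large. The norm $\|z-z_*\|_{(0,0)}$ on $(0,t)$ is continuous in $t$ and tends to zero as $t\to0$. By \eqref{diff} it vanishes whenever it is at most $r$.

Differentiation along $Z=Z_i$ gives
\begin{equation}\label{Z}
ZP_\mu(z)=L(Zz)+K_\mu(z),\qquad ZV(\rho)=V'Z\rho+k\rho_t+k .
\end{equation}
The term $K_\mu$ collects the derivatives of the explicit dependence on $x$, and the terms containing $[Z,E]\rho$. The function $[Z,e^{-\eps_0|y|A^{1/2}}]\rho$ solves an elliptic problem with zero boundary values, whose right-hand side involves two derivatives of $e^{-\eps_0|y|A^{1/2}}\rho$. Hence $[Z,E]$ maps $\EE^2(0,0)$ into $\EE^1$. It follows that the first and third components of $K_\mu$ are independent of $\mu$ and smooth on $\EE(0,0)$. The second component has the form
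\[
\sigma(k\nabla^2\rho+k)+\del(k\rho_t+k).
\]
By \eqref{Z}, \eqref{converse} and Lemma \ref{trace}, every solution in $\EE^+(\mu)$ covered by Proposition \ref{lin} has $\mu$-data.

\subsection{Positive parameters}
\begin{lemma}\label{data}
Given $\mu$-data $d$ and $\mu_j\to\mu$, there are $\mu_j$-data $d_j\Rightarrow d$ with the same $F$.
\end{lemma}

\begin{proof}
Choose smooth $\rho_{0,j}\to\rho_0$ in $X^+_\mu$ and $V_{0,j}\to V_0$ in $Y_\mu^+$. Let them converge so slowly that all terms with a coefficient tending to zero also tend to zero. If $\sigma=0$, include $\sigma_j|H(\rho_{0,j})|_{3-3/p}$ among these terms.

The defects in \eqref{compat} then tend to zero in $B^{3-3/p}\times B^{2-3/p}$. Remove them by adding to $v_0$ a function with suitable Cauchy data on $\Sigma$ which tends to zero in $B^{3-2/p}(\Omega\setminus\Sigma)$. This is possible because $\mathsf n$ is transversal to $\Sigma$.
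\end{proof}

\begin{lemma}\label{local}
Let $\del,\sigma>0$. For all $\mu$-data there is a local solution in $\EE^+(\mu)$. A solution in $\EE^+(\mu)$ on $[0,t_1]$, with $t_1<T$, extends beyond $t_1$.
\end{lemma}

\begin{proof}
Here constants may depend on $\mu$. Let $\EE^\sharp=\{z:z,Z_iz\in\EE(1,1)\}$. By the equation $P_2=g$, solutions in $\EE^+(\mu)$ belong to $\EE^\sharp$. The map $P_\mu$ is smooth from the admissible part of $\EE^\sharp$ to $\FF^+$.

On ${}_0\EE(1,1)$, the operator $L$ is a compact perturbation of
\[
\dot z\mapsto\big(\cA\dot v,\ \gamma\dot v+\beta(\del\eta_t-\sigma\mathsf h^{ij}\nabla^2_{ij}\eta),\ \jump{c\,\mathsf n\cdot\nabla\dot v}\big).
\]
This is an isomorphism onto ${}_0\FF$: first solve the transmission problem for $\dot v$, then the parabolic equation for $\eta$. Since $L$ is injective by Proposition \ref{lin}, it is an isomorphism too. Difference quotients along the flows of the $Z_i$ show that it also maps ${}_0\EE^\sharp$ onto ${}_0\FF^+$.

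Extend the solution, or the initial values if $t_1=0$, to an admissible $\tilde z\in\EE^\sharp$ on a larger interval. The residual $G=P_\mu(\tilde z)-F\in{}_0\FF^+$ vanishes on $[0,t_1]$. Its right translates $G^\eps=G(\cdot-\eps)$, extended by zero, converge to $G$ in $\FF^+$. For small $\eps$ the inverse function theorem solves $P_\mu(z)=F+G^\eps$. This gives a solution on $[0,t_1+\eps]$, which extends the given one by uniqueness.
\end{proof}

\subsection{Convergence and uniform existence}
Let $z_*$ be as in Proposition \ref{lin}, with $F_*=P_{\mu_0}(z_*)\in\FF^+$ and data $d_*$. Put $M=\|z_*\|^+_{\mu_0}+1$ and take the corresponding $r\le1$. Let $\operatorname{dist}_t$ be the distance \eqref{dist} for $\EE^+(\mu)$ on $(0,t)$. Then $\operatorname{dist}_t(z,z_*)\le r$ implies $z\in U_t$.

\begin{proposition}\label{conv}
Let $\mu_j\to\mu_0$ and $d_j\Rightarrow d_*$. Suppose that $z_j$ is a solution with data $d_j$ on $(0,t_j)$, and that $\operatorname{dist}_{t_j}(z_j,z_*)\le r$. Then $\operatorname{dist}_{t_j}(z_j,z_*)\to0$.
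\end{proposition}

\begin{proof}
Norms are taken on $(0,t)$ with $t\le t_j$. All $o(1)$ terms are uniform in $t$.

(i) \emph{No tangential derivative.} Choose $\bar z=(v_*,\bar\rho)$ with $\bar\rho$ smooth and $\|\bar z-z_*\|^+_{\mu_0}$ small. Then $\bar z\in U_T$ for large $j$, and $P_{\mu_j}(\bar z)\to P_{\mu_0}(\bar z)$ in $\FF$. The map $P_{\mu_0}:\EE^+(\mu_0)\to\FF$ and the initial traces in \eqref{diff} are locally Lipschitz. So \eqref{diff} yields
\[
\limsup\|z_j-\bar z\|_{(0,\sigma_j)}\le C\|z_*-\bar z\|_{\mu_0}^+ .
\]
By \eqref{crit}, $z_j\Rightarrow z_*$ in $\EE(0,\sigma)$.

(ii) \emph{The coefficients.} By (i), $\rho_j$, $\nabla\rho_j$ and $\partial_t\rho_j$ converge uniformly, and $\sigma_0\|\nabla(\rho_j-\rho_*)\|_{\FF^2}\to0$. Also $\|\nabla\rho_j\|_{\FF^2}$ and $\|\nabla^2\rho_*\|_\infty$ are bounded. By \eqref{prod}, all expressions $\sigma k$ and $\sigma k\nabla^2\rho$ therefore converge in $\FF^2$. By the equation $P_2=g$, so does $\del V$. Put
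\[
e_j(t)=\del_0\|\nabla(\rho_j-\rho_*)\|_{\FF^2}.
\]
Since $\del\rho_t=\beta^{-1}\del V+\del k$ and $\|\del_0V(\rho_*)\|_\infty\le C\del_0$, another use of \eqref{prod} shows the following. All expressions $\del k$ and $\del k\rho_t$ differ from their values at $(\mu_0,z_*)$ by $Ce_j+o(1)$ in $\FF^2$, and by $o(1)$ in $L_\infty$.

Write $L_j,K_j$ and $L_*,K_*$ for the objects belonging to $(\mu_j,z_j)$ and $(\mu_0,z_*)$. For each fixed $\zeta\in\EE(1,1)$ we obtain
\begin{equation}\label{LK}
\|K_j-K_*\|_\FF+\|(L_j-L_*)\zeta\|_\FF\le C\big(1+\|\zeta\|_{(0,0)}\big)e_j+o(1).
\end{equation}
By \eqref{prod}, higher norms of $\zeta$ enter only the $o(1)$ term.

(iii) \emph{One tangential derivative.} By \eqref{Z}, $L_*Z_iz_*\in\FF$. Given $\eps\in(0,1)$, Lemma \ref{graph}, applied in charts, provides $\zeta_i\in\EE(1,1)$ such that
\[
\|Z_iz_*-\zeta_i\|_{(0,\sigma_0)}+\|L_*(Z_iz_*-\zeta_i)\|_\FF\le\eps\quad\text{on }(0,T).
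\]
In particular $\|\zeta_i\|_{(0,0)}$ is bounded independently of $\eps$. The differences $\dot z_{ij}=Z_iz_j-\zeta_i$ satisfy
\begin{equation}\label{kato}
L_j\dot z_{ij}=Z_i(F_j-F_*)+(K_*-K_j)+L_*(Z_iz_*-\zeta_i)+(L_*-L_j)\zeta_i .
\end{equation}

The initial values of $\rho_j,\nabla\rho_j,\partial_t\rho_j$ converge in $B^{2-3/p}$. Denote the interface components of $\dot z_{ij}$ and $\zeta_i$ by $\eta_{ij}$ and $\zeta_i^2$. By \eqref{Z},
\begin{equation}\label{init}
V_j'\eta_{ij}(0)=Z_iV_{0,j}-\big(k\partial_t\rho_j+k+V_j'\zeta^2_i\big)(0),
\end{equation}
and the bracket converges in $B^{2-3/p}$. Since $d_j\Rightarrow d_*$, the quantity $I$ for $\dot z_{ij}$ converges to the one for $Z_iz_*-\zeta_i$. The latter is at most $C\eps$ by \eqref{converse}.

Let $N_j$ and $\cR_j$ be the sums over $i$ of $N$ and $\cR$ for $\dot z_{ij}$. For large $j$ we have $e_j\le C\cR_j+C\eps$. Hence \eqref{apriori}, \eqref{LK} and \eqref{kato} give
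\[
N_j(t)\le C\big(\eps+\cR_j(t)\big)+o(1),
\]
with $C$ independent of $\eps$. By \eqref{absorb} and Gronwall's lemma, $\limsup N_j(t_j)\le C\eps$. Thus $Z_iz_j\Rightarrow Z_iz_*$ in $\EE(0,\sigma)$. In particular $e_j\to0$, and so $\del_j\partial_t\rho_j-\del_0\partial_t\rho_*\to0$ in $\FF^2$ by (ii).
\end{proof}

\begin{proposition}\label{exist}
Let $\mu_j\to\mu_0$ and $d_j\Rightarrow d_*$. For large $j$ there is a solution $z_j\in\EE^+(\mu_j)$ on $[0,T]$, and $z_j\Rightarrow z_*$.
\end{proposition}

\begin{proof}
Assume first that $\del_j,\sigma_j>0$. Let $z_j$ be the maximal solution given by Lemma \ref{local}. The function $t\mapsto\operatorname{dist}_t(z_j,z_*)$ is continuous and nondecreasing. Its limit at $t=0$ involves only initial values, and it tends to zero as $j\to\infty$.

Let $t_j$ be the supremum of the times at which this distance is at most $r$. By Lemma \ref{local}, either $t_j=T$ or $\operatorname{dist}_{t_j}(z_j,z_*)=r$. Proposition \ref{conv} excludes the second alternative for large $j$.

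In general, approximate each $(\mu_j,d_j)$ by $(\mu_{jl},d_{jl})$ with positive parameters, using Lemma \ref{data}. For large $j$ and all $l\ge l(j)$, these problems have solutions $z_{jl}$ on $[0,T]$ within distance $r$ of $z_*$. Otherwise a diagonal sequence would contradict the first case.

As $l\to\infty$, a subsequence converges weakly in $\EE^+(\mu_j)$. Along it, $v$, $\nabla v$, $\nabla E\rho$, $\rho$, $\nabla\rho$, $\nabla^2\rho$ and $\rho_t$ converge uniformly. So the limit $z_j$ is a solution with data $d_j$. By lower semicontinuity, $\operatorname{dist}_T(z_j,z_*)\le r$. Now apply Proposition \ref{conv} with $t_j=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Proposition \ref{exist} with $F_j=F_*=0$ shows that (i) implies (ii). Lemma \ref{data} provides data satisfying (i). Estimate \eqref{rate} is \eqref{diff} with $\bar z=z_*$, since
\[
P_{\mu_j}(z_*)=\big(0,\ (\del_j-\del_0)V(\rho_*)-(\sigma_j-\sigma_0)H(\rho_*),\ 0\big).
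\]

Assume (ii). Taking traces, we find that $v_{0,j}$ and $Z_iv_{0,j}$ converge, and that $\rho_{0,j}\Rightarrow\rho_0$ in $X_\mu$. Moreover, the initial values of $\nabla\rho_j$, $\partial_t\rho_j$ and $V(\rho_j)$ converge in $B^{2-3/p}$. Since $e_j\to0$, \eqref{LK} and \eqref{kato} give $\limsup\|L_j\dot z_{ij}\|_\FF\le C\eps$. By \eqref{converse}, the quantities $I$ for $\dot z_{ij}$ have upper limit at most $C\eps$. By \eqref{init} and \eqref{crit}, $(Z_i\rho_{0,j},Z_iV_{0,j})\Rightarrow(Z_i\rho_0,Z_iV_0)$. This is (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first construct $z_*\in\EE^+(\mu)$ with the given $v_0,\rho_0,V_0$ and with $P_\mu(z_*)\in\FF^+$. Extend $v_0$ so that $v_*,Z_iv_*\in\EE^1$ and $\gamma v_*=e^{-tA}\gamma v_0$.

If $\sigma>0$ or $\del=0$, the initial value $q_0=\beta^{-1}V_0+k$ of $\rho_t$ lies in $Y_\mu^+$. Then Lemma \ref{trace} provides $\rho_*$.

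If $\sigma=0<\del$, we solve the first-order equation
\[
V(\rho_*)=W:=e^{-tA}V_0,\qquad\rho_*(0)=\rho_0\in B^{s+1}.
\]
Here $W,\nabla W\in\FF^2$, so $W\in C([0,T];C^2)$, and $\rho_0\in C^2$. For smooth approximations of $W$ and $\rho_0$, the method of characteristics gives solutions on a common interval, uniformly bounded in $C^2$. By \eqref{Z}, $DZ_i\rho$ is bounded in $B^s$ by $C(1+|W|_{s+1}+|\rho|_{s+1})$, and so is $b$. The argument of \eqref{energy} and Gronwall's lemma then bound $\rho$ in $L_\infty(B^{s+1})$. In the limit we obtain a solution with $\partial_t\rho_*\in L_p(B^s)$. Hence $\nabla\rho_*\in\FF^2$ by \eqref{mixed}, and then $\partial_t\rho_*\in\FF^2$ by the equation. So $z_*$ has the required properties.

After shrinking $T$, the function $z_*$ satisfies the hypotheses of Proposition \ref{lin}, and $F_*=P_\mu(z_*)\in{}_0\FF^+$. Apply Proposition \ref{exist} with $\mu_j=\mu$, the same initial values, and the right translates $F_j=F_*(\cdot-1/j)$. For large $j$ we obtain a solution of \eqref{S} on $[0,1/j]$.
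\end{proof}

\subsection{Dominant surface tension}
\begin{proof}[Proof of Theorem \ref{T4}]
Fix $\vartheta$ with $(n+3)/2p<\vartheta<1/2$. By interpolation and $\del^2\le K\sigma$,
\begin{equation}\label{par}
(\sqrt\sigma+\del)\|\nabla\rho\|_{\FF^2}+\sigma^\vartheta\|\nabla^2\rho\|_\infty\le C\|\rho\|_\mu .
\end{equation}
With \eqref{prod} it follows that $P_\mu:\EE(\mu)\to\FF$ is smooth. A bound on $\|z\|_\mu$ gives bounds for $\sqrt\sigma k,\del b,\del b_0,\sigma l_2$ in $\FF^2$, for $\sigma^\vartheta l_2$ in $L_\infty$, and for the coefficients of $L_1$ and $L_3$ as before.

In Proposition \ref{lin}, define $U_t$ with $\|z\|_\mu$ in place of $\|z\|_\mu^+$. Take $\dot z\in\EE(\mu)$ and $N=\|\dot z\|_\mu$, and use $\eta_t(0)$ in place of $V'\eta(0)$ in $I$. Add to $\cR$ the terms
\[
\sqrt\sigma\|\nabla^2\eta\|_\infty+\sigma^{1-\vartheta}\|\nabla\eta\|_{\FF^2}+\sqrt\sigma\|\eta\|_{\FF^2}.
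\]
Then \eqref{absorb} remains true. For the first term, use $\sqrt\sigma\|\eta\|_{L_\infty(B^{3-3/p})}\le CN$. For the other two, and for $\del\|\eta\|_{\FF^2}$, use
\[
\sigma^{1-\vartheta}\|\nabla\eta\|_{\FF^2}\le\eps N+C_\eps\sigma^{1-2\vartheta}\|\eta\|_{\FF^2}
\]
together with the inequality, valid for each $\kappa>0$,
\[
\sigma^\kappa|\eta|_s\le\eps(|\eta|_s+\sigma|\eta|_{s+2})+C_{\eps,\kappa}\|\eta\|_p .
\]

By \eqref{par}, the Galilean change preserves $\EE^2(\mu)$. By Lemma \ref{trace} it therefore also preserves the norm of the pair of initial values. Define $w$ and $\tilde\eta$ as before. Up to remainders,
\[
\gamma w+D_0\tilde\eta=\phi L_2\dot z+\del(\beta_*-\beta)\partial_t(\phi\eta)-\del\beta b\cdot\nabla(\phi\eta)+\sigma(\beta\mathsf h^{ij}-\beta_*\del^{ij})\partial_i\partial_j(\phi\eta).
\]
By \eqref{prod} and \eqref{par}, the last three terms are bounded in $\FF^2$ by $C\eps N_\phi+C_\phi\cR$. So Theorem \ref{T1} can be used in place of Lemma \ref{drift}. We obtain \eqref{apriori} and \eqref{diff} in the full norm $\|\cdot\|_\mu$.

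Consequently, step (i) alone proves Proposition \ref{conv}. Lemmas \ref{data} and \ref{local} hold with the tangential derivative omitted. So does Proposition \ref{exist}, with approximating parameters chosen in the set $\del^2\le K\sigma$. In the weak limit taken there, $\nabla^2\rho_{jl}$ converges uniformly if $\sigma_j>0$. If $\sigma_j=0$, then $\sigma_{jl}\nabla^2\rho_{jl}\to0$ uniformly by \eqref{par}. Finally, Lemma \ref{trace} gives both the implication from (ii) to (i) and the function $\rho_*$ needed for local existence.
\end{proof}

\section{Appendix}

\begin{lemma}\label{trace}
Let $3<p<\infty$. The map $\rho\mapsto(\rho(0),\rho_t(0))$ is bounded from $\EE^2(\mu)$ on $(0,T)$ to $X_\mu\times Y_\mu$. It has a bounded right inverse, which depends on $\mu$. Both bounds are uniform in $\mu\in[0,R]^2$. The same holds on $\Sigma$, and with one more tangential derivative in all spaces.
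\end{lemma}

\begin{proof}
By localization and reflection we may work on $\R\times\R^n$. There $\FF^2$ and $\FF^3$ are the Besov spaces of orders $2-1/p$ and $1-1/p$ for the parabolic scaling. All operators below commute with $\partial_x$, which gives the last assertion.

For $\xi=2^l$ put $\alpha=1+\sigma\xi^2$ and $\kappa=1+\del\xi$. Define $\varrho_l\ge0$ and $r_l$ by
\[
\varrho_l(1+\del\varrho_l)=\sigma\xi^2,\qquad r_l=\max(\xi,\varrho_l).
\]
Then $\varrho_l\approx\min(\sigma\xi^2,(\sigma/\del)^{1/2}\xi)$. The ratios $r_{l+1}/r_l$, and $\varrho_{l+1}/\varrho_l$ if $\sigma>0$, lie in $[2,4]$. The norms of $X_\mu$ and $Y_\mu$ are uniformly equivalent to the $\ell_p$-norms of $x_l\|\Pi_l\rho_0\|_p$ and $y_l\|\Pi_lq_0\|_p$, where
\begin{align*}
x_l&=\xi^{2-2/p}\alpha^{1-1/p}\kappa^{1/p}+\xi^{2-3/p}\alpha,\\
y_l&=r_l^{1-3/p}(1+\del r_l)\approx\xi^{1-3/p}\kappa+\sigma\xi^2\varrho_l^{-3/p}.
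\end{align*}
The last term is absent if $\sigma=0$.

(i) \emph{Extension.} Choose Schwartz functions $\psi_0,\psi_1$ with compactly supported Fourier transforms, such that $\psi_0(0)=\psi_1'(0)=1$ and $\psi_0'(0)=\psi_1(0)=0$. With $\tau_l=\min(\xi^2,\xi\alpha/\kappa)$, set
\[
\rho(t)=\sum_l\psi_0(\tau_lt)\Pi_l\rho_0+\sum_lr_l^{-2}\psi_1(r_l^2t)\Pi_lq_0 .
\]
This function has the required initial values. The terms of the two sums have spectra in parabolic balls of radii $C\xi$ and $Cr_l$, respectively. These radii are lacunary and the Besov orders are positive. So the norm of each sum is bounded by the $\ell_p$-sum of the contributions of its terms.

With $\omega=\max(\xi,\tau^{1/2})$, a term $\psi(\tau t)\Pi_lu$ contributes at most
\[
C\tau^{-1/p}\omega^{1-1/p}\big[\tau(1+\del\omega)+\omega\alpha\big]\|\Pi_lu\|_p .
\]
For $\tau=\tau_l$ the factor is at most $C\tau_l^{-1/p}\xi^{2-1/p}\alpha\le Cx_l$. For $\tau=r_l^2$, the factor multiplied by $r_l^{-2}$ is
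\[
Cr_l^{-3/p}[r_l(1+\del r_l)+\alpha]\le Cy_l.
\]

(ii) \emph{The trace of $\rho$.} We have
\[
\|\Pi_l\rho(0)\|_p\le C\|\Pi_l\rho\|_{L_p(L_p)}^{1-1/p}\|\Pi_l\rho_t\|_{L_p(L_p)}^{1/p}.
\]
The norm $\|\rho\|_\mu$ controls the $\ell_p$-norms of $\xi^s\alpha\|\Pi_l\rho\|_{L_p(L_p)}$ and $\xi^{s-1}\kappa\|\Pi_l\rho_t\|_{L_p(L_p)}$. H\"older's inequality gives the first part of $x_l$. The second part follows from the trace theorem for $\FF^2$, applied to $\rho$ and $\sigma A\rho$.

(iii) \emph{The trace of $\rho_t$.} The weight $\xi^{1-3/p}\kappa$ comes from $\rho_t\in\FF^3$ and $\del\rho_t\in\FF^2$. For the remaining weight let $\sigma>0$. Let $Q_m$ be the parabolic Littlewood--Paley blocks in $(t,x)$, and put $\omega=2^m$. The sequence
\[
\epsilon_m=\omega^{1-1/p}(1+\del\omega)\|Q_m\rho_t\|_p+\omega^{2-1/p}\sigma\|Q_mA\rho\|_p
\]
has $\ell_p$-norm at most $C\|\rho\|_\mu$. Bernstein's inequalities give
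\[
\|\Pi_lQ_m\rho_t(0)\|_p\le C\epsilon_m\,\omega^{3/p}\min\Big(\frac1{\omega(1+\del\omega)},\frac1{\sigma\xi^2}\Big).
\]
By the definition of $\varrho_l$ it follows that
\[
\sigma\xi^2\varrho_l^{-3/p}\|\Pi_l\rho_t(0)\|_p\le C\sum_m\epsilon_m\min\big((2^m/\varrho_l)^{3/p},(\varrho_l/2^m)^{1-3/p}\big).
\]
Since $p>3$ and $(\varrho_l)$ is lacunary, Schur's test bounds the right-hand side in $\ell_p$ by $C\|\rho\|_\mu$.
\end{proof}

\end{document}
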